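\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathtools}
\usepackage{booktabs}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\conf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{L}}
\newcommand{\cs}{\sim_{cs}}
\newcommand{\lb}{\sim_{l}}
\newcommand{\gb}{\sim_{g}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\true}{\mathit{tt}}
\newcommand{\false}{\mathit{ff}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}
\newenvironment{sketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\title[The Exact Scope of Quantum Indistinguishability]{The Exact Scope of Quantum Indistinguishability under Constrained Bisimilarity}
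\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
No experiment separates two mixtures of quantum states with the same density operator. Ceragioli, Gadducci, Lomurno and Tedeschi proved that the constrained bisimilarity of their calculus lqCCS obeys this \emph{mixing law} for deterministic processes. We determine exactly when the law holds, without changing their semantics.

Determinism turns out to be necessary, and in a strong sense. A process obeys the law either for all pairs of states or, given an optimal number of free qubits, for almost none. Moreover, any non-deterministic distribution identifies every mixture on qubits that it never touches.

We then characterise each single instance of the law, with no hypothesis on the process, through a labelled bisimilarity that coincides with the constrained one. The criterion is effective. Deciding an instance is PSPACE-complete when the observer has spare qubits, as is deciding whether two processes are bisimilar. Without spare qubits, deciding an instance is coNEXP-hard and in EXPSPACE.
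\end{abstract}

\maketitle

\section{Introduction}

Quantum protocols combine measurements, whose outcomes are random, with choices that the model leaves open. A behavioural equivalence for such protocols faces a basic test. Mixtures with the same density operator are physically indistinguishable, so a process should behave alike on them. Standard probabilistic bisimilarities fail this test, since a non-deterministic choice may be resolved differently in each member of a mixture.

Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{popl} addressed the problem with the calculus lqCCS and its constrained saturated bisimilarity $\cs$, which limits the choices of observers but not those of processes. Their main theorem says that if the process $P$ is \emph{deterministic}, then
\begin{equation}\label{eq:mix}
p\,\conf{\rho,P,R}+(1-p)\,\conf{\sigma,P,R}\ \cs\ \conf{p\rho+(1-p)\sigma,\,P,R}
\qquad\text{for every observer $R$}
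\end{equation}
for all states $\rho,\sigma$ and probabilities $p$. We call \eqref{eq:mix} the \emph{mixing law} for $P$ at $(\rho,\sigma,p)$.

They also show by example that some hypothesis is needed. This leaves open which processes obey the law, and what can be said of the others. The second question matters because determinism is a narrow condition: even $a!0\parallel b!0$ violates it. Later work obtains the law for all processes, but for a different equivalence, in which tags and schedulers constrain the processes too~\cite{aplas,journal}. We keep the semantics of~\cite{popl} and answer both questions. Table~\ref{tab} gives a summary.

\begin{table}[h]
\caption{The mixing law in lqCCS.}\label{tab}
\small
\begin{tabular}{llll}
\toprule
 & \cite{popl} & \cite{aplas,journal} & This paper\\
\midrule
Choices of processes & free & scheduled & free\\
Law for all states & if deterministic & always & iff deterministic\\
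Remaining processes & a counterexample & none & law fails almost everywhere\\
Labelled characterisation & future work & yes & yes\\
Decidability & not addressed & for a subclass & for all processes\\
\bottomrule
\end{tabular}
\end{table}

Our main result is a zero--one law (Theorem~\ref{thm:zeroone}). Let $P$ be non-deterministic, with $k$ quantum receptions. On every register with at least $k+1$ free qubits, the mixing law fails for almost all pairs $\rho,\sigma$ and all $0<p<1$. The number $k+1$ cannot be lowered. Theorem~\ref{thm:all} shows how much is leaked: a single relevant choice, however late or unlikely, determines the whole mixture on qubits that the process never sees.

The exceptional instances can be delicate, and we exhibit one where the law holds for $p=1/2$ and for no other $p$ in $(0,1)$. To capture them all, we give a labelled bisimilarity that coincides with $\cs$ (Theorem~\ref{thm:fa}), as asked in the conclusions of~\cite{popl}. When the observer has spare qubits, the quantification over its quantum operations disappears as well (Theorem~\ref{thm:ground}). This yields an exact criterion for every instance of the law (Corollary~\ref{cor:exact}) and decision procedures (Theorem~\ref{thm:complexity}).

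\paragraph{Synopsis} Section~\ref{sec:bg} fixes notation and Section~\ref{sec:calc} recalls lqCCS. Section~\ref{sec:lab} characterises $\cs$ without observers, and Section~\ref{sec:mix} determines the scope of the mixing law. Related works are discussed in Section~\ref{sec:rw} and open points in Section~\ref{sec:conc}. Every proof sketch is expanded into a full proof in the appendices.

\section{Background}\label{sec:bg}

A \emph{weighted distribution} $\Delta$ on a set is a finitely supported function into the non-negative reals, written as a formal sum. Its \emph{mass} $|\Delta|$ is the sum of its weights. Real functions on the set extend linearly to weighted distributions.

A \emph{register} is a finite set of qubits. A \emph{superoperator} is a completely positive (CP) trace-preserving map, and $\Set_\alpha$ is the one with constant value $\alpha$. The adjoint of a CP map $\E$ is $\E^\dagger$. A \emph{measurement} is a finite family $M=(M_o)_o$ with $\sum_o M_o^\dagger M_o=I$, and $M_{01}$ is the measurement of one qubit in the computational basis. Subscripts indicate the qubits on which a map acts.

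We let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $\Phi=\proj{\Phi}$. Every positive operator on $j+m$ qubits has the form $(\id\otimes\E)(\Phi^{\otimes j})$, where $\E$ is a CP map from the second halves of the $j$ pairs to $m$ qubits~\cite{choi}.

\section{The Calculus and the Mixing Law}\label{sec:calc}

The definitions of this section are those of~\cite{popl}, in condensed form.

\subsection{Processes}

Processes are generated by
\begin{align*}
P&::=K\mid P\parallel P\mid P\setminus c\mid\ite{e}{P}{P}\\
K&::=\nil_{\tilde e}\mid\tau.P\mid\E(\tilde e).P\mid M(\tilde e\rhd x).P\mid c?x.P\mid c!e\mid K+K\\
e&::=x\mid b\mid n\mid q\mid\neg e\mid e\lor e\mid e\le e
\end{align*}
where $b$, $n$ and $q$ range over booleans, naturals and qubit names. Each channel carries values of one of these three types, and qubit names cannot be compared.

A linear type system assigns to $P$ the set $\Sigma_P$ of qubits that it \emph{owns}. The terms $\nil_{\tilde q}$ and $c!q$ own the qubits they mention. Parallel components own disjoint sets, and the branches of a sum or conditional own the same set. Quantum operations act on owned qubits, and the continuation of a quantum reception also owns the received qubit.

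Processes are taken up to structural congruence. It makes $\parallel$ and $+$ commutative monoids, evaluates expressions and conditionals, and renames and extrudes restricted channels. Write $C[\cdot]$ for a term $([\cdot]\parallel Q)\setminus D$, with $D$ a set of channels. The reductions are
\begin{align*}
\conf{\rho,C[\tau.P+K]}&\to\conf{\rho,C[P]}\\
\conf{\rho,C[\E(\tilde q).P+K]}&\to\conf{\E_{\tilde q}(\rho),C[P]}\\
\conf{\rho,C[M(\tilde q\rhd x).P+K]}&\to\textstyle\sum_o\tr(\rho_o)\,\conf{\rho_o/\tr(\rho_o),C[P[o/x]]}\\
\conf{\rho,C[(c!v+K)\parallel(c?x.P+K')]}&\to\conf{\rho,C[P[v/x]]}
\end{align*}
where $\rho_o=(M_o)_{\tilde q}\,\rho\,(M_o)_{\tilde q}^\dagger$, and the summands $K,K'$ may be absent. For $c\notin D$ we also write $C[c!v+K]\step{c!v}C[\nil]$ and $C[c?x.P+K]\step{c?v}C[P[v/x]]$.

\subsection{Constrained Bisimilarity}

Observers are typed like processes and are generated by
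\[
R::=\nil_{\tilde e}\mid c!e\mid\textstyle\sum_{c\in A}c?x.R_c\mid R\parallel R\mid\ite{e}{R}{R}\mid\E(\tilde e).R\mid M(\tilde e\rhd x).R
\]
with $A$ a finite non-empty set of channels. Their parallel operator is neither associative nor commutative, so each component has a \emph{position} $\lambda\in\{\ell,r\}^*$.

In a \emph{configuration} $\conf{\rho,P,R}$, the terms $P$ and $R$ own disjoint sets of qubits of $\rho$, and the remaining qubits are \emph{free}. We abbreviate $\conf{\rho,P,\nil}$ to $\conf{\rho,P}$. The \emph{type} of a configuration consists of its register and its free qubits, and all configurations in a distribution have the same type.

Moves $\rightsquigarrow_\pi$ carry an index. A move with $\pi=\diamond$ is a reduction of $P$. In a move with $\pi=\lambda$, the component of $R$ at position $\lambda$ performs its superoperator or measurement, or communicates with $P$ through a transition $\step{c!v}$ or $\step{c?v}$. Components of $R$ do not communicate with each other.

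We represent the deadlock configuration $\bot$ of~\cite{popl} by missing mass, so a configuration with no $\pi$-move goes to the zero distribution. Moves are lifted linearly: $\sum_ip_i\mathcal C_i\rightsquigarrow_\pi\sum_ip_i\Gamma_i$ whenever $\mathcal C_i\rightsquigarrow_\pi\Gamma_i$ for all $i$, where the $\mathcal C_i$ need not be distinct. Thus the index is common to the whole distribution, while the process chooses separately in each summand.

A configuration has the \emph{barb} $c$ if $R$ has an unguarded output on $c$ or $P\step{c!v}$ for some $v$. In particular, we read barbs through restrictions on other channels, just as the observer's receptions do. We write ${\downarrow_c}(\Delta)$ for the mass of the configurations with barb $c$. A \emph{context} $O$ is either empty or replaces the observer $R$ by $R\parallel R'$, for a fixed $R'$ that owns only free qubits.

\begin{definition}
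Constrained saturated bisimilarity $\cs$ is the largest symmetric relation on distributions of equal type such that $\Delta\cs\Theta$ implies
\begin{itemize}
\item $|\Delta|=|\Theta|$, and ${\downarrow_c}(\Delta)={\downarrow_c}(\Theta)$ for every $c$;
\item if $O[\Delta]\rightsquigarrow_\pi\Delta'$, then $O[\Theta]\rightsquigarrow_\pi\Theta'$ for some $\Theta'\cs\Delta'$.
\end{itemize}
We write $P\cs Q$ if $\conf{\rho,P}\cs\conf{\rho,Q}$ for every state $\rho$ on every register containing their qubits.
\end{definition}

\begin{definition}
A set $\mathcal A$ of distributions is \emph{deterministic} if, whenever $\Delta\in\mathcal A$, $O[\Delta]\rightsquigarrow_\pi\Delta'$ and $O[\Delta]\rightsquigarrow_\pi\Delta''$, we have $\Delta'\cs\Delta''$ and $\Delta',\Delta''\in\mathcal A$. A distribution is deterministic if it lies in such a set. A process $P$ is deterministic if every $\conf{\rho,P}$ is.
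\end{definition}

\section{Constrained Bisimilarity without Observers}\label{sec:lab}

An observer holds some qubits, acts on them, and exchanges messages with the process. We turn these capabilities into labels.

\subsection{A Labelled Semantics}

A \emph{state} of arity $m$ is a triple $x=(\rho,P,w)$, where $w=w_1\dots w_m$ lists the qubits of $\rho$ that $P$ does not own. We call $w$ the \emph{pool}. For a positive operator $\rho$, we let $[\rho,P,w]$ give weight $\tr\rho$ to the state $(\rho/\tr\rho,P,w)$; it is zero if $\rho=0$. A distribution of configurations with observer $\nil$ is read as a distribution of states by fixing an order on its free qubits.

Every action $a$ has a set of \emph{outcomes}, a singleton unless stated otherwise. A transition $x\step a(\Gamma_o)_o$ leads to one weighted distribution for each outcome. The actions at arity $m$, with their transitions from $x=(\rho,P,w)$, are the following.
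\begin{itemize}
\item $\tau$ performs a reduction of $\conf{\rho,P}$ and keeps $w$.
\item $c?v$, for a classical value $v$, leads to $[\rho,P',w]$ if $P\step{c?v}P'$.
\item $c?_i$, for $1\le i\le m$, leads to $[\rho,P',w\setminus w_i]$ if $P\step{c?w_i}P'$.
\item A finite non-empty set $A$ of channels has an outcome $(c,v)$ for each classical $c\in A$ and value $v$, and an outcome $c$ for each quantum $c\in A$. An output $P\step{c!v}P'$ with $c\in A$ gives $[\rho,P',w]$ at $(c,v)$ if $v$ is classical, and $[\rho,P',wv]$ at $c$ if $v$ is a qubit. All other outcomes get zero.
\item For $m\ge1$ there are \emph{pool actions}. A superoperator $\E$ leads to $[\E_w(\rho),P,w]$. A measurement $M$ has its own outcomes $o$, and gives $[(M_o)_w\rho(M_o)_w^\dagger,P,w]$ at $o$.
\end{itemize}
If no clause applies, the only $a$-transition leads to the zero family. Each state has finitely many $a$-transitions, and they are lifted linearly as before.

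\begin{definition}
\emph{Labelled bisimilarity} $\lb$ is the largest symmetric relation on weighted distributions of equal arity such that $\Delta\lb\Theta$ implies $|\Delta|=|\Theta|$ and, whenever $\Delta\step a(\Delta_o)_o$, there is $\Theta\step a(\Theta_o)_o$ with $\Delta_o\lb\Theta_o$ for all $o$.
\end{definition}

It is convenient to describe this relation by numbers. \emph{Labelled tests} are the real functions on states generated by the constant $1$, linear combinations, and the modalities
\[
\md{a}(t_o)_o\ :\ x\ \longmapsto\ \max\Big\{\sum\nolimits_ot_o(\Gamma_o)\ \Big|\ x\step a(\Gamma_o)_o\Big\},
\]
where only finitely many $t_o$ are non-zero. Tests do not depend on the names of the qubits.

\begin{lemma}\label{lem:tests}
$\Delta\lb\Theta$ if and only if $t(\Delta)=t(\Theta)$ for all labelled tests $t$.
\end{lemma}
\begin{sketch}
The derivatives of a distribution form a polytope, and the modalities compute its support function. See Appendix~\ref{app:tests}.
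\end{sketch}

\subsection{Full Abstraction}

\begin{theorem}\label{thm:fa}
Let $\Delta,\Theta$ have the same type and observer $\nil$. Then $\Delta\cs\Theta$ if and only if $\Delta\lb\Theta$. In that case they remain bisimilar when $\nil$ is replaced by any observer.
\end{theorem}
\begin{sketch}
Each move of an observer corresponds to one action. Conversely, each test is computed by a single observer, which flips a coin to select a summand of the test and reports through fresh barbs. See Appendix~\ref{app:fa}.
\end{sketch}

\subsection{Removing the Quantum Operations}

There are still uncountably many pool actions. The \emph{ground semantics} drops them, and replaces the actions $c?_i$ by a single action $c?\Phi$. For fresh qubits $q,q'$,
\[
(\rho,P,w)\step{c?\Phi}[\rho\otimes\Phi_{qq'},P',wq']\qquad\text{if }P\step{c?q}P'.
\]
\emph{Ground bisimilarity} $\gb$ is defined like $\lb$, except that it compares the operators $\sum_x\Delta(x)\tr_{\Sigma_P}(\rho)$ on the pool instead of the masses. Accordingly, \emph{ground tests} start from the functions $x\mapsto\tr(H_w\rho)$ with $H$ Hermitian, which we denote by $H$. Lemma~\ref{lem:tests} holds for $\gb$ and ground tests, with the same proof.

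We write $\Delta\otimes0^{j}$ for $\Delta$ with $j$ further free qubits in state $\proj0$.

\begin{theorem}\label{thm:ground}
Let $\Delta,\Theta$ be as in Theorem~\ref{thm:fa}, and let $P,Q$ own the same $j$ qubits. Suppose that each process involved contains at most $k$ quantum receptions.
\begin{enumerate}
\item If $\Delta\gb\Theta$, then $\Delta\cs\Theta$.
\item $\Delta\gb\Theta$ if and only if $\Delta\otimes0^{2k}\cs\Theta\otimes0^{2k}$.
\item $P\cs Q$ if and only if $\conf{\Phi^{\otimes j},P}\gb\conf{\Phi^{\otimes j},Q}$, where the process owns one half of each pair.
\end{enumerate}
\end{theorem}
\begin{sketch}
Operations on the pool commute with ground transitions, so they can be absorbed into the final observable. An ordinary input is recovered from $c?\Phi$ by post-selected teleportation. See Appendix~\ref{app:ground}.
\end{sketch}

\section{The Exact Scope of the Mixing Law}\label{sec:mix}

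\subsection{Deterministic Distributions}

A \emph{path} is a finite sequence $\theta=(a_1,o_1)\dots(a_j,o_j)$ of actions with chosen outcomes. We write $\md\theta t$ for the test that nests the modalities $\md{a_i}$, continues at $o_i$, has the zero test at all other outcomes, and ends in $t$. For a labelled path, let
\[
\up_\theta=\md\theta1,\qquad \low_\theta=-\md\theta(-1).
\]
These are the largest and the least mass that can survive along $\theta$.

\begin{proposition}\label{prop:det}
A distribution $\Delta$ with observer $\nil$ is deterministic if and only if $\up_\theta(\Delta)=\low_\theta(\Delta)$ for all labelled paths $\theta$. Two deterministic distributions of the same type with the same values $\up_\theta$ are bisimilar.
\end{proposition}

As a first consequence, the hypothesis of~\cite{popl} is needed only at the two states being mixed.

\begin{proposition}\label{prop:local}
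If $\conf{\rho,P}$ and $\conf{\sigma,P}$ are deterministic, then $P$ obeys the mixing law at $(\rho,\sigma,p)$ for every $p$.
\end{proposition}
\begin{sketch}
As functions of the state, $\up_\theta$ and $\low_\theta$ are the maximum and the minimum of one finite set of linear functions. Both propositions are proved in Appendix~\ref{app:det}.
\end{sketch}

\subsection{A Zero--One Law}

\begin{theorem}\label{thm:zeroone}
Let $P$ be a process with $k$ quantum receptions. Exactly one of the following holds.
\begin{enumerate}
\item $P$ is deterministic, and it obeys the mixing law at every $(\rho,\sigma,p)$.
\item $P$ is not deterministic. On each register with at least $k+1$ qubits not owned by $P$, there is a polynomial $N(\rho,\sigma)$, not identically zero on pairs of density operators, such that the law fails for all $0<p<1$ whenever $N(\rho,\sigma)\ne0$.
\end{enumerate}
In the second case the law thus fails on an open dense set of pairs, of full measure. For every $k\ge1$, the bound $k+1$ is optimal.
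\end{theorem}
\begin{sketch}
We spend $k$ free qubits to drive $P$ along a path on which its choices matter, and observe one more free qubit at the end. The law forces some resolution of the choices to be optimal for $\rho$ and $\sigma$ at once, for every observable on that qubit. For generic $\rho,\sigma$ this contradicts the connectedness of $\mathbb R^4$ minus finitely many planes. See Appendix~\ref{app:zeroone}.
\end{sketch}

Non-determinism leaks more than the difference between a mixture and its average. For a finitely supported probability distribution $\mu$ of density operators on additional free qubits, let $\Delta\otimes\mu=\sum_\alpha\mu(\alpha)\,(\Delta\otimes\alpha)$.

\begin{theorem}\label{thm:all}
Let $\Delta$ have observer $\nil$ and not be deterministic. Then $\Delta\otimes\mu\cs\Delta\otimes\nu$ if and only if $\mu=\nu$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:det}, some path $\theta$ has $u=\up_\theta(\Delta)>l=\low_\theta(\Delta)$. Let $G$ be a Hermitian operator on the additional qubits. Consider the test that follows $\theta$ ignoring those qubits, measures them in an eigenbasis of $G$, and returns the eigenvalue. Its value on $\Delta\otimes\alpha$ is $u\tr(G\alpha)$ if $\tr(G\alpha)\ge0$, and $l\tr(G\alpha)$ otherwise. Adding the tests for $G$ and $-G$ gives $(u-l)\,|\tr(G\alpha)|$.

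By Theorem~\ref{thm:fa} and Lemma~\ref{lem:tests}, bisimilarity therefore implies
\[
\sum\nolimits_\alpha\big(\mu(\alpha)-\nu(\alpha)\big)\,|\tr(G\alpha)|=0\qquad\text{for all }G.
\]
The function $G\mapsto|\tr(G\alpha)|$ is differentiable exactly off the hyperplane $\tr(G\alpha)=0$, and distinct density operators give distinct hyperplanes. Hence these functions are linearly independent, and $\mu=\nu$. The converse is reflexivity.
\end{proof}

For instance, the path $(\{a,b\},(a,0))$ has $\up=1$ and $\low=0$ on $a!0\parallel b!0$. Next to this purely classical process, no two distinct mixtures are bisimilar.

\subsection{Single Instances}\label{sec:inst}

Theorem~\ref{thm:fa}, Lemma~\ref{lem:tests} and Theorem~\ref{thm:ground} immediately describe the instances that survive.

\begin{corollary}\label{cor:exact}
Let $P$ be any process, with $k$ quantum receptions, and let $\omega=p\rho+(1-p)\sigma$.
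\begin{enumerate}
\item The mixing law holds at $(\rho,\sigma,p)$ if and only if $t[\omega,P,w]=p\,t[\rho,P,w]+(1-p)\,t[\sigma,P,w]$ for all labelled tests $t$.
\item It holds at $(\rho\otimes0^{2k},\sigma\otimes0^{2k},p)$ if and only if the same equation holds for all ground tests.
\end{enumerate}
\end{corollary}

No criterion that ignores $p$ could be exact.

\begin{example}
On the register $\{q\}$, let $Q=c!q+d!q$ and
\[
P=\tau.I(q).Q+\sum\nolimits_{\E,\mathcal F\in\{I,\Set_{I/2}\}}M_{01}(q\rhd x).\,\ite{x\le0}{\E(q).Q}{\mathcal F(q).Q}.
\]
Take $\rho=\proj0$, $\sigma=\proj1$ and $0<p<1$, and write $\hat\alpha$ for $\conf{\alpha,I(q).Q}$. Up to $\lb$, the $\tau$-derivatives of the left side of~\eqref{eq:mix} form the convex hull of the four distributions $p\hat\alpha+(1-p)\hat\beta$ with $\alpha\in\{\rho,I/2\}$ and $\beta\in\{\sigma,I/2\}$. Those of the right side form the hull of the same four and $\hat\omega$. No other action is enabled.

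The test $\md\tau\md{\{c,d\}}(G,-G)$ has value $|\tr(G\alpha)|$ on $\hat\alpha$, so distinct $\hat\alpha$ are linearly independent modulo $\lb$. The two hulls thus agree if and only if $\omega=I/2$. The law holds exactly for $p=1/2$, although neither $\conf{\rho,P}$ nor $\conf{\sigma,P}$ is deterministic.
\end{example}

For the decision problems, numerals are written in binary and $p$ is rational. Superoperators and the maps $\rho\mapsto M_o\rho M_o^\dagger$ are given as matrices over $\mathbb Q(i)$. Density operators are given as tensor products of such matrices. Channels of type $\mathbb N$ keep their infinite range.

\begin{theorem}\label{thm:complexity}
\leavevmode
\begin{enumerate}
\item Deciding $P\cs Q$ is PSPACE-complete.
\item Deciding the mixing law for $P$ at $(\rho\otimes0^{2k},\sigma\otimes0^{2k},p)$, where $P$ has $k$ quantum receptions, is PSPACE-complete. Hardness holds already for $k=0$.
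\item Deciding the mixing law at an arbitrary $(\rho,\sigma,p)$ is in EXPSPACE and coNEXP-hard.
\end{enumerate}
\end{theorem}
\begin{sketch}
The ground semantics has exponentially many relevant states, but each has only polynomially many transitions per action. Hence the tests are spanned by exponentially many explicit functions, each computable in polynomial space. Without spare qubits, a process can force two inputs to be unentangled, which gives the higher lower bound. See Appendix~\ref{app:complexity}.
\end{sketch}

So the spare qubits in the second item cannot be dropped, unless PSPACE equals NEXP.

\section{Related Works}\label{sec:rw}

\subsection*{lqCCS}
The calculus, the equivalence and the mixing law for deterministic processes are due to~\cite{popl}. Since we leave the semantics untouched, their theorem that a sum can simulate its refinements remains valid.

The closest later works are~\cite{aplas,journal}. They prove the law for all processes under explicit schedulers, and characterise the resulting congruence by a labelled bisimilarity. In~\cite{journal} that bisimilarity is closed under superoperators, and is shown decidable for a class of processes where the closure can be omitted. Those results concern a semantics in which mixtures can always be merged, so they do not apply to $\cs$. The effect-based semantics of~\cite{effect} treats all input states at once, for a minimal calculus.

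\subsection*{qCCS}
Closing a bisimulation under operations on the environment, as our pool actions do, goes back to the open bisimulation of Deng and Feng~\cite{open}. Feng and Ying~\cite{fy} reduce their distribution-based bisimilarity to a ground one for processes without quantum input. Our treatment of input rests on Choi's representation~\cite{choi} and on teleportation~\cite{tele}.

\subsection*{Probabilistic Systems and Tools}
Hermanns, Kr\v c\'al and K\v ret\'insk\'y~\cite{hkk} study bisimulation on distributions with sets of labels as actions. They describe it by linear equations, computed from the corners of polytopes. Lemma~\ref{lem:tests} adapts this description, and is close to the logical characterisation of Feng and Zhang~\cite{fz}.

Theorem~\ref{thm:all} uses the classical fact that a zonotope determines its generators. It parallels Gisin's observation that non-linear dynamics separates mixtures with equal density operators~\cite{gisin}. Lemma~\ref{lem:patterns} is an explicit form of the filtration of Varchenko and Gelfand~\cite{vg}. The PSPACE lower bound adapts the defender's forcing technique~\cite{js}.

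\section{Conclusions and Future Work}\label{sec:conc}

For constrained bisimilarity, the processes that obey the mixing law are exactly the deterministic ones. Every other process violates it almost everywhere once enough qubits are free, and its surviving instances are described by a decidable criterion.

\paragraph{Discussion} No weaker hypothesis on the process can give the law for all states. Obtaining it more widely requires a change of semantics, such as that of~\cite{aplas}. Within the original semantics, Corollary~\ref{cor:exact} can certify the law at the particular states that a protocol uses.

\paragraph{Future Work} We have not determined the exact complexity of instances without spare qubits, which lies between coNEXP and EXPSPACE. Like~\cite{popl}, we treat strong bisimilarity and processes without recursion. Both our decision procedures rely on runs being finite.

\appendix

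\section{Proofs of Section~\ref{sec:lab}}

\subsection{Proof of Lemma~\ref{lem:tests}}\label{app:tests}

The argument applies to both semantics. The summands of a distribution choose their transitions independently, so the value of $\md a(t_o)_o$ on $\Delta$ is the maximum of $\sum_ot_o(\Delta_o)$ over all $\Delta\step a(\Delta_o)_o$. By induction on tests, bisimilar distributions agree on all tests.

Conversely, we show that agreement on all tests is a bisimulation. Let $\Delta,\Theta$ agree and let $\Delta\step a(\Delta_o)_o$. The $a$-derivatives of $\Delta$ and $\Theta$ lie in a finite-dimensional vector space $V$, and those of $\Theta$ form a polytope $K$. Families $(t_o)_o$ of tests form a subspace $L$ of $V^*$. Let $L^\perp\subseteq V$ be its annihilator.

Suppose that $(\Delta_o)_o$ is outside the closed convex set $K+L^\perp$. Then some functional is larger at $(\Delta_o)_o$ than its supremum on that set. It is bounded above on $L^\perp$, so it vanishes there and belongs to $L$. The corresponding test $\md a(t_o)_o$ separates $\Delta$ from $\Theta$, a contradiction. Hence some derivative $(\Theta_o)_o$ differs from $(\Delta_o)_o$ by an element of $L^\perp$. Taking families with one non-zero member shows that $\Delta_o$ and $\Theta_o$ agree on all tests, for each $o$. \qed

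\subsection{Proof of Theorem~\ref{thm:fa}}\label{app:fa}

A \emph{template} of arity $m$ is an observer whose qubits are among the variables $z=z_1\dots z_m$. We write $\Delta[R]$ for the image of $\Delta$ under $(\rho,P,w)\mapsto\conf{\rho,P,R[w/z]}$.

\begin{lemma}\label{lem:step}
Let $R$ be a template and $\pi$ an index. Either every $\Delta[R]$ has only the zero $\pi$-derivative, or there are an action $a$ and templates $R_o$ such that, for every $\Delta$, the $\pi$-derivatives of $\Delta[R]$ are exactly the sums $\sum_o\Delta_o[R_o]$ with $\Delta\step a(\Delta_o)_o$.
\end{lemma}
\begin{proof}
For $\pi=\diamond$ take $a=\tau$ and keep $R$. Otherwise, resolve the unguarded conditionals of $R$, which do not depend on the state, and look at position $\pi$. If it holds no prefix, output or sum, there is no move.

A superoperator or measurement gives the corresponding pool action, extended by the identity. The outputs $c!v$ and $c!z_i$ give $c?v$ and $c?_i$. A sum of receptions on $A$ gives the action $A$. Its channels are distinct, so the outcome determines the summand and the classical value received; a received qubit becomes $z_{m+1}$. In each case $R_o$ is $R$ with the component replaced by its continuation, and with the variables renumbered to follow the pool.
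\end{proof}

Let $\mathcal S$ relate two distributions of equal type if they can be written as $\sum_i\Delta_i[R_i]$ and $\sum_i\Theta_i[R_i]$ with $\Delta_i\lb\Theta_i$, subject to a \emph{naming condition}: each variable not used by $R_i$ denotes one and the same qubit in all states of $\Delta_i$ and $\Theta_i$.

\begin{lemma}\label{lem:sound}
$\mathcal S\subseteq{\cs}$.
\end{lemma}
\begin{proof}
A context owns only free qubits, and these are denoted by the unused variables. So it turns each $R_i$ into another template, and $\mathcal S$ is closed under contexts.

Masses agree. The value ${\downarrow_c}(\Delta_i[R_i])$ is $|\Delta_i|$ if $R_i$ has an unguarded output on $c$. Otherwise it is the total mass of any $\{c\}$-derivative of $\Delta_i$. So barbs agree too.

A $\pi$-move of a sum is a sum of $\pi$-moves of its terms. By Lemma~\ref{lem:step}, the $i$-th term vanishes on both sides or moves to $\sum_o\Delta_{i,o}[R_{i,o}]$ with $\Delta_i\step a(\Delta_{i,o})_o$. In the latter case $\Theta_i$ has a matching transition. No move affects which qubits are free, so the naming condition persists and the results are related by $\mathcal S$.
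\end{proof}

Lemma~\ref{lem:sound} gives the implication from $\lb$ to $\cs$, and the last claim of the theorem.

For the other implication, define \emph{experiments} from the functions ${\downarrow_f}$ by linear combinations and by $\md\pi s$, the maximum of $s$ over all $\pi$-derivatives. By induction, using the empty context, $\cs$ preserves the value of every experiment.

To each labelled test $t$ we associate a template $R_t$ that owns all of $z$, and an experiment $t^\lambda$ for each position $\lambda$. Each occurrence of $1$ in $t$ gets its own fresh channel $f$, its \emph{flag}. Let $\mathit{Coin}$ be the measurement $(I/\sqrt2,I/\sqrt2)$.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Test & Template & Experiment\\
\midrule
$1$ & $f!0\parallel\nil_z$ & ${\downarrow_f}$\\
$\gamma t$ & $R_t$ & $\gamma t^\lambda$\\
$t_1+t_2$, arity $0$ & $R_{t_1}\parallel R_{t_2}$ & $t_1^{\lambda\ell}+t_2^{\lambda r}$\\
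$t_1+t_2$, arity $>0$ & $\mathit{Coin}(z_1\rhd y).\,\ite{y\le0}{R_{t_1}}{R_{t_2}}$ & $\md\lambda(2t_1^\lambda+2t_2^\lambda)$\\
$\md\tau t$ & $R_t$ & $\md\diamond t^\lambda$\\
$\md{c?v}t$ & $c!v\parallel R_t$ & $\md{\lambda\ell}t^{\lambda r}$\\
$\md{c?_i}t$ & $c!z_i\parallel R_t$ & $\md{\lambda\ell}t^{\lambda r}$\\
$\md\E t$ & $\E(z).R_t$ & $\md\lambda t^\lambda$\\
$\md M(t_o)_o$ & $M(z\rhd y).R_{t_y}$ & $\md\lambda\sum_ot_o^\lambda$\\
$\md A(t_o)_o$ & $\sum_{c\in A}c?y.R_{t_{c,y}}$ & $\md\lambda\sum_ot_o^\lambda$\\
\bottomrule
\end{tabular}
\end{center}
In the row for $c?_i$, the template $R_t$ uses the remaining variables. The terms $R_{t_y}$ and $R_{t_{c,y}}$ stand for finite cascades of conditionals on $y$, which discard all qubits when the outcome carries the zero test. For a quantum channel $c$, the continuation is $R_{t_c}$ with $y$ as its last variable.

We claim that $t^\lambda(\conf{\rho,P,R})=t(\rho,P,w)$ whenever $R$ has $R_t[w/z]$ at position $\lambda$ and the flags of $t$ occur nowhere else in the configuration. Note first that $t^\lambda$ vanishes on any configuration in which no flag of $t$ occurs, because moves create no channels. The claim now follows by induction on $t$. In the rows for modalities, Lemma~\ref{lem:step} matches the indicated move with the action. After outcome $o$, only the flags of $t_o$ remain, so the other summands of the experiment vanish. The row for the coin is similar, each branch having weight $1/2$. In the row for arity $0$, each experiment moves only its own component and reads only its own flags.

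Finally, let $\Delta\cs\Theta$ and let $O$ add the observer $R_t[w/z]$. Then $t(\Delta)=t^r(O[\Delta])$, and likewise for $\Theta$. The experiment $t^r$ is a linear combination of terms ${\downarrow_f}$ and $\md\pi s$. The value of ${\downarrow_f}$ on $O[\Delta]$ is $|\Delta|$ or $0$, depending only on $R_t$. The values of $\md\pi s$ on $O[\Delta]$ and $O[\Theta]$ agree by the definition of $\cs$. So $t(\Delta)=t(\Theta)$, and Lemma~\ref{lem:tests} gives $\Delta\lb\Theta$. \qed

\subsection{Proof of Theorem~\ref{thm:ground}}\label{app:ground}

For a CP map $\E$ from $m$ to $m'$ qubits and a function $g$ on states of arity $m'$, let $g\circ\E$ send $(\rho,P,w)$ to $g[\E_w(\rho),P,w']$, where $w'$ names the output qubits.

\begin{lemma}\label{lem:translate}
\leavevmode
\begin{enumerate}
\item If $g$ is a ground test, so is $g\circ\E$.
\item Every labelled test is a ground test. For every labelled path $\theta$ there are a ground path $\theta'$ and a Hermitian $H$ with $\md\theta(\pm1)=\md{\theta'}(\pm H)$.
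\item For every ground test $g$ and every $j$ there is a labelled test $t$ with $t(x\otimes0^{2j})=g(x)$ for all states $x$ whose process has at most $j$ quantum receptions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $H\circ\E=\E^\dagger(H)$. The ground transitions of a state are determined by its process. They leave the existing pool untouched and may append one qubit to it. Hence
\[
\big(\md a(g_o)_o\big)\circ\E=\md a\big(g_o\circ(\E\otimes\id)\big)_o,
\]
where $\id$ acts on the appended qubit, if there is one. Conclude by induction.

(2) The test $1$ is $H=I$, and the actions $\tau$, $c?v$ and $A$ are common to both semantics. Moreover, $\md\E t=t\circ\E$ and $\md M(t_o)_o=\sum_ot_o\circ\mathcal M_o$, with $\mathcal M_o(\rho)=M_o\rho M_o^\dagger$. For inputs, let $\mathcal B_i$ be conjugation by $2\langle\Phi|$ on the pool positions $i$ and $m+1$. The teleportation identity
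\[
2\langle\Phi|_{w_iq'}\big(|\psi\rangle_{w_i}|\Phi\rangle_{qq'}\big)=|\psi\rangle_q
\]
gives $\md{c?_i}t=\md{c?\Phi}(t\circ\mathcal B_i)$. Now use (1) and induction. All these rules preserve the shape of a path and are linear in its final observable, which proves the second claim.

(3) We use induction on $g$. Permuting the contents of the pool is a pool action, so the positions of the added qubits are immaterial. For $g=H$, measure in an eigenbasis of $H$ and return the eigenvalue. Linear combinations and the common modalities are translated componentwise. For $g=\md{c?\Phi}g'$, take $t=0$ if $j=0$. Otherwise set two of the added qubits to $\Phi$, send one, keep the other, and apply the induction hypothesis to $g'$ and $j-1$.
\end{proof}

Item (1) of the theorem follows from Lemma~\ref{lem:translate}(2), Lemma~\ref{lem:tests} and Theorem~\ref{thm:fa}. By Lemma~\ref{lem:translate}(1), $\gb$ is preserved by every CP map on the pool, in particular by adding qubits. This gives one direction of item (2), and Lemma~\ref{lem:translate}(3) gives the other.

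For item (3), if $P\cs Q$, apply item (2) to the state $\Phi^{\otimes j}$. Conversely, every $\rho$ is the image of $\Phi^{\otimes j}$ under a CP map on the pool. So $\conf{\rho,P}\gb\conf{\rho,Q}$, and item (1) applies. \qed

\section{Proofs of the Zero--One Law and Its Preliminaries}

\subsection{Proofs of Propositions~\ref{prop:det} and~\ref{prop:local}}\label{app:det}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Call $\Delta$ \emph{sharp} if $\up_\theta(\Delta)=\low_\theta(\Delta)$ for all $\theta$. If $\Delta\step a(\Delta_o)_o$, then
\[
\low_{(a,o)\theta}(\Delta)\le\low_\theta(\Delta_o)\le\up_\theta(\Delta_o)\le\up_{(a,o)\theta}(\Delta).
\]
So if $\Delta$ is sharp, each $\Delta_o$ is sharp, and its values do not depend on the chosen transition. It follows that the pairs of sharp distributions with equal values form a labelled bisimulation.

Let $\mathcal A$ contain the well-typed sums $\sum_i\Delta_i[R_i]$ that satisfy the naming condition and have every $\Delta_i$ sharp. This set is closed under contexts. By Lemma~\ref{lem:step} and the previous paragraph, any two $\pi$-derivatives of a member lie in $\mathcal A$ and are related by $\mathcal S$. By Lemma~\ref{lem:sound}, $\mathcal A$ is deterministic. Thus sharp distributions are deterministic.

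Conversely, let $\Delta$ be deterministic. In Appendix~\ref{app:fa}, the tests $\md\theta(\pm1)$ are computed by one observer, with experiments $\md{\pi_1}\dots\md{\pi_j}(\pm{\downarrow_f})$. At each step all derivatives are bisimilar and deterministic, so they give equal values to every experiment. Both experiments can therefore be evaluated along one arbitrary run, and their values are opposite. Hence $\Delta$ is sharp.
\end{proof}

The next lemma lists the ways of resolving the choices of a process along a path.

\begin{lemma}\label{lem:sched}
For every process $P$ and ground path $\theta$ there is a finite non-empty set $\Sch(P,\theta)$ of CP maps, from the qubits of $P$ to those that $\theta$ appends to the pool, such that for all $\rho$, $w$ and $H$
\[
(\md\theta H)(\rho,P,w)=\max_{L\in\Sch(P,\theta)}\tr\big(H\,(\id_w\otimes L)(\rho)\big).
\]
\end{lemma}
\begin{proof}
For the empty path take the trace map. Now let $\theta=(a,o)\theta'$. At outcome $o$, each $a$-transition gives a possibly empty sum $\sum_j[(\id_w\otimes L_j)(\rho),P_j,w']$, where the CP maps $L_j$ and the processes $P_j$ do not depend on $\rho$. Let $\Sch(P,\theta)$ contain, for each transition and each choice of $L_j'\in\Sch(P_j,\theta')$, the map $\sum_j(\id\otimes L_j')\circ L_j$. The formula follows because a sum of independent maxima is the maximum of the sums.
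\end{proof}

Fix $P$, a register and a labelled path $\theta$. By Lemmas~\ref{lem:translate}(2) and~\ref{lem:sched}, there is a finite set $\mathcal F_\theta$ of Hermitian operators, independent of $\rho$, such that
\begin{equation}\label{eq:eff}
\up_\theta(\rho,P,w)=\max_{F\in\mathcal F_\theta}\tr(F\rho),\qquad
\low_\theta(\rho,P,w)=\min_{F\in\mathcal F_\theta}\tr(F\rho).
\end{equation}
If all the sets $\Sch(P,\cdot)$ are singletons, then so is $\mathcal F_\theta$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Proposition~\ref{prop:det} and~\eqref{eq:eff}, neither $\tr(F\rho)$ nor $\tr(F\sigma)$ depends on $F\in\mathcal F_\theta$. So for $R=\nil$, both sides of~\eqref{eq:mix} have $\up_\theta=\low_\theta=p\tr(F\rho)+(1-p)\tr(F\sigma)$. They are bisimilar by Proposition~\ref{prop:det}, and Theorem~\ref{thm:fa} extends this to every $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeroone}}\label{app:zeroone}

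If every $\Sch(P,\theta)$ is a singleton, then $P$ is deterministic by~\eqref{eq:eff} and Proposition~\ref{prop:det}. Proposition~\ref{prop:local} then gives case (1).

Assume instead that some $\Sch(P,\theta)$ has two elements. We construct $N$. The resulting failure of the law shows, by Proposition~\ref{prop:local}, that $P$ is not deterministic.

\paragraph{A family of tests}
One of the two maps is non-zero, so $\theta$ has at most $k$ actions of the form $c?\Phi$. Tensor products of rank-one projectors span all operators. So there is such a product $E$, on the qubits appended by $\theta$, for which the operators $L^\dagger(E)$ with $L\in\Sch(P,\theta)$ are not all equal. Let $F_1,\dots,F_r$ be their distinct values, so that $r\ge2$.

Single out a free qubit $f$. For a Hermitian $G$ on $f$, the ground test $\md\theta(G\otimes E)$ has the value
\[
t_G(\rho)=\max_j\tr\big(G\,D_j(\rho)\big),\qquad\text{where }D_j(\rho)=\tr_{\text{all but }f}\big((F_j\otimes I)\rho\big).
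\]
Each $D_j(\rho)$ is a Hermitian $2\times2$ matrix, which we view as a vector of $\mathbb R^4$.

The function $t_G$ is also a labelled test on the given register. Indeed, projecting one half of $\Phi$ on $\psi$ leaves the other half in the conjugate state $\bar\psi$, with probability $1/2$. So each action $c?\Phi$, whose appended qubit $E$ projects on some $\psi$, can be replaced by setting a free qubit other than $f$ to $\bar\psi$, sending it, and multiplying by $1/2$. There are at least $k$ such qubits, and $t_G$ does not depend on their initial contents. At the end we measure $G$ together with the remaining factors of $E$.

\paragraph{The polynomial}
Let $N(\rho,\sigma)$ be the product, over $i<j$, of the Gram determinants of the two vectors $(D_i-D_j)(\rho)$ and $(D_i-D_j)(\sigma)$. Given $i<j$, choose a state $\omega$ of all qubits but $f$ on which $F_i-F_j$ has non-zero expectation. The corresponding factor is non-zero at $\rho=\omega\otimes\proj0$ and $\sigma=\omega\otimes\proj1$. The pairs of density operators form a convex set, and no factor vanishes identically on it, so neither does $N$.

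\paragraph{Failure of the law}
Suppose that $N(\rho,\sigma)\ne0$ and that the law holds at $(\rho,\sigma,p)$ with $0<p<1$. By Corollary~\ref{cor:exact}, for every $G$,
\[
\max_j\Big(p\tr\big(GD_j(\rho)\big)+(1-p)\tr\big(GD_j(\sigma)\big)\Big)=p\,t_G(\rho)+(1-p)\,t_G(\sigma).
\]
So some index $j$ attains both maxima on the right. Let $C_j$ be the set of those $G$ for which $j$ does so. The sets $C_j$ are closed and cover $\mathbb R^4$.

For $i\ne j$, every $G\in C_i\cap C_j$ is orthogonal to both $(D_i-D_j)(\rho)$ and $(D_i-D_j)(\sigma)$. These vectors are independent, so $G$ lies in a fixed subspace of codimension two. The complement $U$ of these finitely many subspaces is connected and dense, and the $C_j$ partition it into relatively closed sets. Hence one $C_j$ contains $U$, and thus all of $\mathbb R^4$. Using $G$ and $-G$, we get $D_i(\rho)=D_j(\rho)$ for all $i$. This contradicts $N(\rho,\sigma)\ne0$.

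\paragraph{Optimality}
The process
\[
c?x_1\dots c?x_k.\,\Set_{\proj{0\dots0}}(x_1,\dots,x_k).\big((a!0+b!0)\parallel\nil_{x_1,\dots,x_k}\big)
\]
is not deterministic, by Proposition~\ref{prop:det}. Run it on a register of exactly $k$ qubits. Up to and including the reset, each action has a single transition, which is linear in $\rho$. After the reset the pool is empty and the normalised state is fixed. So every labelled test is linear in $\rho$, and the law holds everywhere by Corollary~\ref{cor:exact}. \qed

\section{Proof of Theorem~\ref{thm:complexity}}\label{app:complexity}

Let $n$ be the size of the instance. A run has at most $n$ non-zero steps other than pool actions. A state has at most $d=n^2$ transitions per action, since each is determined by one or two positions in the term.

\subsection{Bounding the Values}\label{app:values}

Let $B$ bound all numerals and measurement outcomes of the processes in the instance. We claim that every test, labelled or ground, agrees on the initial states with one that sends only naturals up to $B+n2^n$.

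Expressions only compare naturals. So transitions commute with renaming the numerals by a strictly increasing partial map $\varphi$ that fixes $0,\dots,B$. We translate the test from the top down, starting with $\varphi$ the identity on $\{0,\dots,B\}$. The invariant is that the new subtest has, on the renamed state, the value of the old subtest on the original state.

When a value $v$ outside the domain of $\varphi$ is sent, we extend $\varphi$. If $v$ exceeds the whole domain, it is mapped to $\max\varphi+2^n$. Otherwise it is mapped to the midpoint of the images of its two neighbours. After $j$ extensions, the gaps in the image above $B$ are powers of two no smaller than $2^{n-j}$. So $n$ extensions are possible, and any deeper input is disabled and can be replaced by the zero test. At an output, we rename the outcomes in the domain of $\varphi$ and drop the others, which cannot occur. This proves the claim.

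Channels outside the instance can be dropped too. Apart from pool actions, $2^{\poly(n)}$ actions and outcomes remain.

\subsection{Membership in PSPACE}

Let $E$ be a finite set of non-zero vectors in $\mathbb R^r$. A vector $u$ is \emph{generic} if $u\cdot e\ne0$ for all $e\in E$, and its \emph{pattern} is the map $e\mapsto\operatorname{sign}(u\cdot e)$.

Take linearly independent $e_1,\dots,e_j\in E$, with $j\ge0$ and Gram--Schmidt orthogonalisation $e_1^*,\dots,e_j^*$, and take signs $\epsilon_1,\dots,\epsilon_j$. For $e\in E$, list the coordinates of the projection of $e$ on $\{e_1,\dots,e_j\}^\perp$, followed by $\epsilon_j\,e_j^*\cdot e,\ \dots,\ \epsilon_1\,e_1^*\cdot e$. Assign to $e$ the sign of the first non-zero entry. This is the pattern of a generic vector, obtained by adding the listed functionals with rapidly decreasing weights. We call it a \emph{standard pattern of rank $j$}.

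\begin{lemma}\label{lem:patterns}
Let $F$ be a linear combination of products of at most $d$ indicators $[u\cdot e>0]$ with $e\in E$. If $F$ vanishes at all standard patterns of rank at most $d$, then it vanishes at every generic $u$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, the function $F$ is constant. For $d>0$, fix $e_1\in E$, and let $E'$ be the set of non-zero projections of elements of $E$ on $e_1^\perp$. For $u\in e_1^\perp$ generic for $E'$, put $F^\pm(u)=F(u\pm\eta e_1)$ with $\eta>0$ small.

In $F^+-F^-$, the products with no factor parallel to $e_1$ cancel, and in the other products such factors become constant. So $F^+-F^-$ is a combination of products of at most $d-1$ indicators for $E'$. A standard pattern of $E'$ of rank $j$, completed by the tie-break $\pm e_1$, is a standard pattern of $E$ of rank $j+1$. By the induction hypothesis, $F^+=F^-$.

Thus $F$ does not change when $u$ crosses exactly one of the hyperplanes $e^\perp$. Any two generic vectors are joined by such crossings, so $F$ is constant. It vanishes at the pattern of rank $0$.
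\end{proof}

By Theorem~\ref{thm:ground} and Corollary~\ref{cor:exact}, items (1) and (2) of the theorem reduce to ground bisimilarity. Unfold the ground semantics from the initial summands, using the actions of Appendix~\ref{app:values}. We obtain a forest of depth at most $n$ whose \emph{nodes} carry unnormalised states $[\rho,P,w]$.

A node is named by polynomially many bits. The matrix entries of all nodes have modulus at most $1$ and a common denominator of polynomial length. Each entry is computable in polynomial space, as a sum over sequences of matrix indices. Let $X_\theta$ be the set of nodes reached by the path $\theta$.

\paragraph{Signatures}
By induction from the leaves, we assign to each $x\in X_\theta$ a rational vector $\sig(x)$. As functions on $X_\theta$, its coordinates will span the same space as the ground tests.

Fix an action $a$. To a transition $x\step a(\Gamma_o)_o$ associate the vector whose $o$-th block is the sum of $\sig(y)$ over the nodes $y$ of $\Gamma_o$. Let $K_x$ be the set of these vectors, so that $|K_x|\le d$. By the induction hypothesis, the tests $\md a(g_o)_o$ restrict to exactly the functions $x\mapsto h_x(u)=\max_{v\in K_x}u\cdot v$, for arbitrary real vectors $u$.

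Let $E$ be the set of non-zero differences between two elements of the same $K_x$, for $x\in X_\theta$. For generic $u$ the maximiser $v_x(u)$ is unique, depends only on the pattern of $u$, and is the gradient of $h_x$. So for real coefficients $c_x$,
\[
\sum\nolimits_xc_xh_x(u)=0\ \text{ for all }u
\quad\Longleftrightarrow\quad
\sum\nolimits_xc_xv_x(u)=0\ \text{ for all generic }u.
\]
From left to right we differentiate. From right to left we use $h_x(u)=u\cdot v_x(u)$ and continuity.

The condition $v_x(u)=v$ is a product of fewer than $d$ indicators. By Lemma~\ref{lem:patterns}, the right side needs checking only at standard patterns of rank at most $d$. We therefore let $\sig(x)$ consist of the real and imaginary parts of the reduced operator of $x$ on the pool, followed by the vectors $v_x(s)$ for all actions $a$ and all such patterns $s$. These coordinates satisfy the same linear relations on $X_\theta$ as the tests, so they span the same space.

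\paragraph{Space}
Two initial distributions are ground bisimilar if and only if the sums of the signatures of their summands agree. A pattern is named by at most $d$ signs and $d$ elements of $E$, each given by a node and two of its transitions. A coordinate is named by at most $n$ triples of an action, a pattern and an outcome, followed by a matrix position. So it has a name of polynomial length.

The value of a coordinate is a sum of at most exponentially many real or imaginary parts of matrix entries, and so has polynomial length too. To find $v_x(s)$ we compare at most $d$ vectors under the pattern $s$. Each comparison needs the Gram matrix of at most $d+1$ vectors and a scan of their coordinates. This takes polynomial space, given recursive calls for coordinates one level deeper. The recursion has depth at most $n$, which proves the upper bounds in items (1) and (2).

\subsection{Membership in EXPSPACE}

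If $t$ is a labelled test and $\E$ is a CP map from the pool to itself, then $t\circ\E$ is a labelled test. Indeed, after scaling we may assume $\E^\dagger(I)\le I$. Put $A=\E^\dagger(I)^{1/2}$. Then $\E$ is the measurement outcome $\rho\mapsto A\rho A$ followed by a superoperator. On the support of $A$ that superoperator is $\rho\mapsto\E(A^{-1}\rho A^{-1})$, and it is completed arbitrarily elsewhere.

Conversely, the modality of a pool action is a sum of such compositions. So the labelled tests are spanned by the functions $1\circ\E$ and $(\md a(t_o)_o)\circ\E$, where $a$ is not a pool action. By Appendix~\ref{app:values}, we may take $a$ from a set of size $2^{\poly(n)}$.

On a set of $J$ states, any test is a combination of at most $J$ of these generators. Within one generator, the subtests $t_o$ matter only on the at most $\poly(n)\,J$ successors. After $n$ levels there are no successors. So if a separating test exists, there is one whose syntax tree has depth $O(n)$ and degree $2^{\poly(n)}$, and hence size $2^{\poly(n)}$.

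We enumerate the shapes of such trees. The remaining parameters are real coefficients and Choi matrices. For each shape, the existence of separating parameters is an existential sentence over the reals of size $2^{\poly(n)}$, with variables for all intermediate states and values. Such sentences are decidable in space polynomial in their size~\cite{canny}. With Corollary~\ref{cor:exact}, this proves the upper bound in item (3).

\subsection{Lower Bounds}

We first reduce bisimilarity to the mixing law. Let $P,Q$ own the same qubits, let $f$ be a new qubit, and let $a,b$ be fresh classical channels. Put $P_0=a?y.(P\parallel\nil_f)$ and $P_1=b?y.(P\parallel\nil_f)$, and define $Q_0,Q_1$ likewise. With $P_x$ and $Q_x$ standing for conditionals on $x$, let
\[
W=M_{01}(f\rhd x).P_x+M_{01}(f\rhd x).Q_x.
\]

\begin{lemma}\label{lem:gadget}
$W$ obeys the law at $(\omega\otimes\proj0,\ \omega\otimes\proj1,\ 1/2)$ if and only if $\conf{\omega,P}\cs\conf{\omega,Q}$.
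\end{lemma}
\begin{proof}
Suppose $\conf{\omega,P}\lb\conf{\omega,Q}$. Pool actions preserve both this hypothesis and the form of the two sides of~\eqref{eq:mix}. The only other enabled action is $\tau$. Every $\tau$-derivative of either side is bisimilar to $\frac12\sum_x\conf{\omega\otimes\proj x,P_x}$. So the two sides are bisimilar.

Conversely, let a test $t$ have different values $\gamma$ and $\delta$ on $\conf{\omega,P}$ and $\conf{\omega,Q}$. The test $\md\tau(\md{a?0}t-\md{b?0}t)$ has value $0$ on the right side of~\eqref{eq:mix}. On the left side it has value $\frac12\max(\gamma,\delta)+\frac12\max(-\gamma,-\delta)>0$.
\end{proof}

\paragraph{PSPACE-hardness}
Take a quantified boolean formula with variables $x_1,\dots,x_j$ and matrix $\phi$. We define processes $X_i$ without qubits, with free boolean variables $s,x_1,\dots,x_{i-1}$. Let $X_{j+1}=\ite{\phi\lor s}{\mathit{ok}!0}{\nil}$. If $x_i$ is universal, let $X_i=c?x_i.X_{i+1}$. If it is existential, let
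\[
X_i=\Big((d!\true+d!\false)\parallel d?y.\,c?x_i.\big((d'!(y\oplus(s\land x_i))\parallel d'?s.X_{i+1})\setminus d'\big)\Big)\setminus d,
\]
where $\oplus$ is exclusive or. The size of $X_1$ is polynomial.

We claim that, for fixed values of $x_1,\dots,x_{i-1}$, the two instances $s=\true$ and $s=\false$ of $X_i$ are bisimilar if and only if the remaining formula is true. This is clear for $X_{j+1}$ and for a universal variable.

For an existential variable, let $Y(b,b')$ be the process that receives $x_i$ and, after one $\tau$, continues as $X_{i+1}$ with $s=b$ if $x_i=\false$ and with $s=b'$ if $x_i=\true$. With $s=\false$, the process $X_i$ chooses between $Y(\true,\true)$ and $Y(\false,\false)$. With $s=\true$, it chooses between $Y(\true,\false)$ and $Y(\false,\true)$.

If some value of $x_i$ makes the formula true, then $Y$ does not depend on the corresponding argument, up to $\lb$. The two sets of choices then coincide. Otherwise, there are tests $t$ and $t'$ whose value on $X_{i+1}$ increases by exactly $1$ when $s$ changes from $\false$ to $\true$, at $x_i=\false$ and at $x_i=\true$ respectively. The test $t''=\md{c?\false}\md\tau t-\md{c?\true}\md\tau t'$ has the same value $\gamma$ on $Y(\true,\true)$ and $Y(\false,\false)$, and value $\gamma+1$ on $Y(\true,\false)$. So $\md\tau t''$ separates the two instances, and the claim follows.

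Without qubits the labelled and ground semantics agree. By Theorem~\ref{thm:ground}, the two instances of $X_1$ are thus related by $\cs$ exactly when the formula is true. This gives the lower bound in item (1), and Lemma~\ref{lem:gadget} gives the one in item (2).

\paragraph{coNEXP-hardness}
Pereszl\'enyi~\cite{per} proved that every language in NEXP has a polynomial-time quantum verifier that receives two unentangled proofs, with completeness $1$ and soundness at most $1-2^{-\poly}$. We approximate its gates to exponential precision over a universal gate set with rational superoperators~\cite{sk}. From an input we thus compute a circuit on two proofs of $m$ qubits, and a rational $0<s<1$, such that the input is in the language if and only if some product state is accepted with probability above $s$.

Consider a register in state $\proj{0\dots0}$ with exactly $m$ free qubits. For $j=1,2$, the following process owns a memory $r_1,\dots,r_m$ and the ancillas of the circuit:
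\begin{multline*}
T_j=c?x_1\dots c?x_m.\,\mathrm{SWAP}(x_1,r_1)\dots\mathrm{SWAP}(x_m,r_m).\\
\big(d!x_1\parallel\dots\parallel d!x_m\parallel e?y_1\dots e?y_m.K_j\big).
\end{multline*}
Here $K_1=\tau.V+\tau.S+\tau.Z$ and $K_2=\tau.S+\tau.Z$. The processes $V$, $S$ and $Z$ run without choices for the same number of steps, then discard all qubits and possibly offer $\mathit{ok}!0$. The process $V$ offers it if the circuit accepts the proofs $\tilde r$ and $\tilde y$, the process $S$ with probability $s$, and $Z$ never.

The pool is empty after the receptions on $c$. After the swaps, the qubits $\tilde x$ are in state $\proj{0\dots0}$, and later pool actions affect only them. So whenever $K_j$ is reached, the state is a product between $\tilde r$ and $\tilde y$, and the pool is empty for good. Every pair of proofs can be prepared in this way.

At such a state, if the circuit accepts with probability $\gamma\le s$, then $V$ is bisimilar to the mixture of $S$ and $Z$ with weights $\gamma/s$ and $1-\gamma/s$. Hence, if the input is not in the language, $K_1\lb K_2$ at every reachable state, and $T_1\lb T_2$ at the initial one. If the input is in the language, take the path that prepares a product state accepted with probability above $s$ and ends with the output on $\mathit{ok}$. Its value $\up$ exceeds $s$ on $T_1$ and equals $s$ on $T_2$. Theorem~\ref{thm:fa} and Lemma~\ref{lem:gadget} now give the lower bound in item (3). \qed

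\end{document}
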